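# Non-vanishing of the relative Seiberg–Witten and Ozsváth–Szabó invariants for non-symplectic surfaces

Claude

*Autonomous unpublished manuscript*

## §1. Introduction

**1.1. The subject.** Finashin [F] defined relative Seiberg–Witten (SW) and Ozsváth–Szabó (OS) invariants of a surface $\Sigma$ of genus $g>1$ in a 4-manifold $X$. Their applications, from rim surgery [FS1] to the recent work [BS], start from a surface whose invariants are non-zero. The usual source is a symplectic surface or, more generally, a surface for which the adjunction inequality of some basic class is an equality. Such a surface has minimal genus in its homology class, and it was suggested in [F, 1.6] that the relative invariants vanish for surfaces of non-minimal genus.

We show that non-vanishing is much more common. It occurs in every manifold obtained from a symplectic one by surgery on Lagrangian tori, even if the absolute invariants are zero. In the K3 surface it occurs for every class of positive square and every genus allowed by the two obvious numerical restrictions. It also occurs in homology classes represented by spheres. In all these cases we prove that the fiber sum which defines the invariants is a symplectic manifold.

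Manifolds and surfaces are smooth, closed, connected and oriented unless the context indicates otherwise.

**1.2. The relative invariants and taut surfaces.** Let $\Sigma\subset X$ be an essential surface with $g>1$ and $\Sigma^2\ge0$. Let $\hat X$ be the blow-up of $X$ at $\Sigma^2$ points of $\Sigma$; the proper transform is again denoted by $\Sigma$. By a *cap* we mean a Lefschetz fibration $W\to S^2$ with fiber $\Sigma$, all fibers irreducible, and $H_1(W)=0$. Caps exist in every genus. If $S$ stands for either $SW$ or $OS$ (the latter modulo 2), then
$$S_{X,\Sigma}(\mathfrak r)=S_{\hat X\#_\Sigma W}(\hat{\mathfrak r}\,\#_\Sigma\,\mathfrak r_{W,\Sigma}).$$
Here $\mathfrak r$ is a relative $\mathrm{Spin}^{\mathbb C}$ structure, $\hat{\mathfrak r}$ is its blow-up, and $\mathfrak r_{W,\Sigma}$ is the canonical relative structure of the cap. We use only structures of degree zero.

By [F, Theorem 1.4.1], the result depends neither on $W$ nor on the framing of $\Sigma$. The absolute structure underlying $\mathfrak r$ satisfies
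$$c_1[\Sigma]=\chi(\Sigma)+\Sigma^2. \tag{1}$$
The absolute invariant of such a structure is the sum of the invariants of the relative structures over it (the *splitting formula*).

We call $\Sigma$ *taut* if it has a framing in $\hat X$ such that, for every cap $W$, the sum $\hat X\#_\Sigma W$ carries a symplectic form whose canonical structure is $\hat{\mathfrak r}\#_\Sigma\mathfrak r_{W,\Sigma}$ for some $\mathfrak r$. These sums have $b_2^+>1$ [F, 1.3], so [T1] and [OS] give
$$SW_{X,\Sigma}(\mathfrak r)=\pm1,\qquad OS_{X,\Sigma}(\mathfrak r)=1 .$$

**1.3. The existence theorem.**

**1.3.1. Theorem.** *Let $X$ be obtained from a closed symplectic 4-manifold by surgeries, with arbitrary gluing maps, along finitely many disjoint Lagrangian tori. Then $X$ contains taut surfaces of positive square and arbitrarily large genus.*

*Remarks.*

1. The manifold $X$ need not be symplectic. For example, $3\mathbb{CP}^2\#19\overline{\mathbb{CP}}{}^2$ arises in this way (see 5.3).
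2. Some hypothesis is necessary. A fiber sum with a cap preserves $\chi+\sigma$ modulo 4, so there are no structures of degree zero when $b_2^+-b_1$ is even.
3. We do not know whether every almost complex 4-manifold with $b_2^+>0$ contains a taut surface.

**1.4. Surfaces of non-minimal genus.** For the K3 surface we can list all the possible classes and genera.

**1.4.1. Theorem.** *Let $X$ be the K3 surface and let $A\in H_2(X)$ have divisibility $\delta$. Assume that $A^2>0$, or that $A^2=0$ and $\delta=1$. For $g>1$ the following are equivalent.*

1. *$A$ is represented by a surface of genus $g$ with $S_{X,\Sigma}\ne0$.*
2. *$A$ is represented by a taut surface of genus $g$.*
3. *$g=1+\frac12A^2+\delta h$ for an integer $h\ge0$.*

*If $\delta=1$, the taut surface can be chosen with simply connected complement.*

The minimal genus of $A$ is the value for $h=0$.

**1.4.2. Theorem.** *Let $X=m\mathbb{CP}^2\#\,l\,\overline{\mathbb{CP}}{}^2$, where $m\ge3$ is odd and $l\ge5m+6$. Let $A\in H_2(X)$ be primitive and non-characteristic, with $A^2\ge0$. If $4g\ge2A^2+m+5$, then $A$ is represented by a taut surface of genus $g$ with simply connected complement.*

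Here all the absolute invariants of $X$ vanish, and $A$ is represented by a sphere.

**1.5. Application: surfaces which cannot be destabilized.**

**1.5.1. Corollary.** *Suppose that $(X,A,g)$ is as in Theorem 1.4.1 with $\delta=1$ and $h>0$, or as in Theorem 1.4.2. Then $A$ is represented by infinitely many surfaces $\Sigma$ of genus $g$, pairwise non-diffeomorphic as pairs $(X,\Sigma)$, with the following properties.*

1. *$\Sigma$ is topologically isotopic to a smooth surface of minimal genus with trivial handles added.*
2. *Smoothly, $\Sigma$ is not obtained from any surface by attaching a tube.*
3. *A transverse surface of genus $g'$ in the class $A$ meets $\Sigma$ in at least $A^2+2(g-g')$ points.*

This contrasts with dimension three. There, by Scharlemann and Thompson [ST], a Seifert surface of non-minimal genus is always disjoint from one of smaller genus.

**1.6. On earlier work.** The vanishing argument of [F, 1.6] assumes that a surface of smaller genus can be moved off $\Sigma$, and no example was known there in which this is impossible. Corollary 1.5.1 gives such examples, and Theorems 1.4.1 and 1.4.2 show that the conclusion itself fails.

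The genus one analogue is simple. A surgery does not change the complement of a torus, so the core of a multiplicity zero logarithmic transform can have a non-zero relative invariant in the sense of Taubes [T2]. Cavalcanti and Gualtieri [CG] used the same surgery to construct generalized complex structures; see also [CW]. The term $\theta\wedge d\varphi$ in 3.4 is modelled on the singularities of their forms. In higher genus the boundary of a neighborhood has a distinguished circle direction, and (1) is a real constraint. Our main step is to merge the core tori into a symplectic surface without losing this constraint.

We also use Eliashberg's way of closing up a fibered boundary [E] and the Donaldson–Auroux construction of symplectic surfaces [D], [A]. The idea of prescribing such a surface near a Lagrangian comes from [AGM]. The local model in 3.5 is a variant of the symplectic logarithmic transform [Sy].

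**1.7. The structure of the paper.** In §2 we give a criterion of tautness and fix the notation for surgery. The main construction is in §3. Theorem 1.3.1 is proved in §4, and the statements of 1.4 and 1.5 in §5. In §6 we answer the other question of [F, 1.6], on normalization.

## §2. Preliminaries

**2.1. A criterion of tautness.** We write $X^\circ$ for the complement of an open tubular neighborhood of $\Sigma$.

**2.1.1. Lemma.** *Let $g>1$ and $\Sigma^2=0$. Suppose that $X^\circ$ has a symplectic form $\omega$ and that, for some framing $\partial X^\circ=\Sigma\times S^1$, the form $\omega$ is positive on every surface $\Sigma\times\{\varphi\}$. Then $\Sigma$ is taut.*

*Proof.* Let $Z=X^\circ\cup W^\circ$ be the fiber sum with a cap, and let $\pi\colon W^\circ\to D^2$ be the fibration. The fiber of $W$ is essential and $H_1(W)=0$, so
$$H^3(Z,X^\circ;\mathbb R)\cong H_1(W^\circ;\mathbb R)=0.$$
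Hence $\omega$ extends to a closed form $\zeta$ on $Z$. Over a small collar $U_0$ of $\partial D^2$, this form is symplectic and positive on the fibers.

We now apply the Thurston–Gompf argument [GS, 10.2]. Cover the rest of $D^2$ by small interior discs $U_i$, $i>0$. On $\pi^{-1}(U_i)$ choose a closed form $\zeta_i$ which is positive on the fibers, Kähler near the critical points, and has the same fiber integral as $\zeta$. The fibers are irreducible, so $\zeta_i=\zeta+d\lambda_i$. Take a partition of unity $\{f_i\}_{i\ge0}$ which is locally constant near the critical values, and put
$$\zeta'=\zeta+d\sum_{i>0}(f_i\circ\pi)\lambda_i .$$
This form equals $\zeta$ near $X^\circ$. It is positive on the fibers and Kähler near the critical points. Let $\beta\ge0$ be a 2-form on $D^2$ which vanishes near $\partial D^2$ and is positive outside a collar over which $\zeta'=\zeta$. Then $\zeta'+C\pi^*\beta$ is symplectic for large $C$.

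Choose a tamed almost complex structure for which the fibers of $\pi$ are complex. Along $\partial X^\circ$ it induces the splitting used to define relative structures [F, 2.5–2.9]. On $W^\circ$ it gives $\mathfrak r_{W,\Sigma}$, and on $X^\circ$ it gives a relative structure $\mathfrak r$. Finally, $\Sigma$ is essential in $X$ because $c_1[\Sigma]=2-2g\neq0$ for this structure. ∎

**2.2. Surgery on a Lagrangian torus.** A Lagrangian torus $\Lambda$ has a neighborhood $T^2\times P$, where $P$ is a neighborhood of $0\in\mathbb R^2$, with
$$\omega=dt\wedge ds+dy\wedge dx,\qquad (s,x)\in T^2=\mathbb R^2/\mathbb Z^2,\quad (t,y)\in P. \tag{2}$$
A surgery removes $T^2\times R$, for a small disc $R\ni0$, and glues in $T^2\times D^2$. It is determined by the class $p\mu+q\xi$ of the new meridian, where $\mu=[\partial R]$, $p\ge0$, and $\xi\in H_1(T^2)$ is primitive. After a linear change of coordinates, $\xi$ is the $x$-circle. The surgery is then the product of the $s$-circle with a Dehn surgery. We call $p$ its *multiplicity*.

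We denote by $\Lambda'$ the parallel torus over a point of $P$ just below $R$. It survives the surgery.

## §3. Merging the surgery tori into a surface

**3.1. The construction.** Let $X$ be obtained from a symplectic manifold $(Y,\omega)$ by surgeries along disjoint Lagrangian tori $\Lambda_j$. Let $\Sigma_0\subset Y$ be a symplectic surface of genus $g>1$ with $\Sigma_0^2\ge0$.

We say that $\Sigma_0$ is *tethered* to the tori if they have disjoint charts as in 2.2, with $P=[-a,a]\times[-a,3a]$, in which
$$\Sigma_0\cap(T^2\times P)=\{y=2a,\ x\in\Gamma\}$$
for a finite set $\Gamma\ni0$. We assume this from now on, and drop the index $j$ when working in one chart. Take $R\subset(-a,a)^2$ smooth and convex, with a straight top side $I\times\{y_1\}$.

At a torus with $p\neq0$ we leave $\Sigma_0$ unchanged.

Suppose that $p=0$. The surgery removes $T^2\times\operatorname{Int}R$ and collapses the $x$-circles over $\partial R$. Its core is the torus $T=S^1\times\partial R$. Let $\ell$ be the clockwise arclength on $\partial R$ and let $\rho$ be the distance to $R$. Then $(s,\ell,\sqrt\rho\,e^{2\pi ix})$ are smooth coordinates on $X$ near $T$. We orient $T$ by $d\ell\wedge ds$.

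Over $I$ we have $\rho=y-y_1$, so the collapse is a symplectic cut there. Thus $X$ contains $S^1\times I\times D$, where the disc $D$ is the annulus $\{y_1\le y\le3a\}$ with its lower boundary collapsed to a point $o$. On this set $\omega$ extends smoothly as the sum of $dt\wedge ds$ and an area form on $D$.

The union $\Sigma_0\cup T$ meets this set in $S^1$ times a trivial braid in $I\times D$. Replace the strands at $o$ and at $(y,x)=(2a,0)$ by a half twist. We take it supported in the interior of $I$ and near the arc $x=0$ joining these two points. The product of $S^1$ with any braid is symplectic, since $\omega$ restricts to it as $dt\wedge ds$.

Doing this at all the tori with $p=0$ gives a surface $\Sigma\subset X$. Abstractly, we have cut $\Sigma_0$ along circles and inserted annuli, so $\Sigma$ is connected of genus $g$. Its class is $[\Sigma_0]+\sum[T_j]$, and therefore $\Sigma^2=\Sigma_0^2$.

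Let $N_j\subset\Sigma$ be the closed annulus $T_j\smallsetminus(S^1\times\operatorname{Int}I)$. Away from the pieces glued in with $p\neq0$, the form $\omega$ is smooth and symplectic outside $\bigcup N_j$, and it is positive on $\Sigma\smallsetminus\bigcup N_j$.

**3.2. The surgery theorem.**

**3.2.1. Theorem.** *If every $\Lambda_j'$ is non-zero in $H_2(X\smallsetminus\Sigma;\mathbb R)$, then $\Sigma$ is taut.*

The hypothesis will be checked as follows.

**3.2.2. Lemma.** *Let $\Lambda_j$ have multiplicity zero. Suppose that some 1-cycle on $\Sigma$ is null-homologous in $X$ over $\mathbb R$ and has non-zero intersection with the core circle of $N_j$. Then $\Lambda_j'$ is non-zero in $H_2(X\smallsetminus\Sigma;\mathbb R)$.*

*Proof.* The torus $\Lambda_j'$ is isotopic in $X\smallsetminus\Sigma$ to the normal circle bundle of $\Sigma$ over that core circle. A 2-chain bounded by the given cycle therefore has non-zero intersection with it. ∎

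The proof of Theorem 3.2.1 occupies 3.3–3.6. We first blow up $Y$ symplectically at $\Sigma_0^2$ points of $\Sigma_0$ outside the charts. This attaches 2-handles to the exterior of $\Sigma$, so the hypothesis is preserved. Until 3.6 we may thus assume that $\Sigma^2=0$.

**3.3. The boundary of the exterior.** Choose slightly larger annuli
$$N_j\subset\operatorname{Int}N_j',\qquad N_j'\subset\operatorname{Int}N_j'',\qquad N_j''\subset T_j\cap\Sigma .$$
Choose a framed tubular neighborhood of $\Sigma$, with angular coordinate $\varphi\in\mathbb R/\mathbb Z$. Over $N_j''$ any framing is homotopic to one with $\varphi=x-w_js$, where $w_j\in\mathbb Z$. We may therefore assume that over $N_j''$ the neighborhood is given by the coordinates of 3.1, with this $\varphi$.

Remove a thin tube to obtain $X^\circ$. On $\partial X^\circ=\Sigma\times S^1$ we have two properties.

**(a)** *The form $\omega$ is positive on $(\Sigma\smallsetminus\bigcup\operatorname{Int}N'_j)\times\{\varphi\}$ for all $\varphi$.* Indeed, these surfaces are $C^1$-close to a compact symplectic part of $\Sigma$.

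**(b)** *On $N_j''\times S^1$ we have $d\ell\wedge\omega=0$.* Indeed, $t$ and $y$ are functions of $\ell$ there.

The form $\omega$ is not positive on the parallel copies of $N_j$, because $t$ decreases along the bottom of $\partial R$. We correct this by a small perturbation of the form and a large change of the framing.

**3.4. The perturbation.** By hypothesis, some class in $H^2(X^\circ;\mathbb R)$ has a non-zero period $c_j$ on every $\Lambda_j'$. By the Künneth formula, it has a closed representative $\eta$ such that
$$\eta|_{\partial X^\circ}=\alpha+\theta\wedge d\varphi ,$$
where $\alpha$ is a 2-form and $\theta$ is a closed 1-form on $\Sigma$. The tori $\{\ell=\text{const}\}$ in $N_j''\times S^1$ are isotopic to $\Lambda_j'$. So we can arrange that
$$\theta=c_j\,ds\quad\text{on }N_j''. \tag{3}$$
We consider the form $\omega+\varepsilon\eta$ for small $\varepsilon>0$.

**3.5. The tori of non-zero multiplicity.** Here the piece glued in is $S^1\times B$, where $B$ is a solid torus. The rotation $\partial_x$ extends to a circle action on $B$ without fixed points. Its orbit map $B\to R$ is modelled on $z\mapsto z^p$ near the core. So $t$ and $y$ are smooth functions on $B$, with $dt\wedge dy\ne0$ off the core.

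Let $\kappa$ be a closed invariant 1-form on $B$ with $\kappa(\partial_x)=1$. Let $\kappa'$ be an invariant 1-form with $\kappa'(\partial_x)=1$, equal to $\kappa$ near the core and to $dx$ near $\partial B$. Extend $\omega$ over $S^1\times B$ by
$$\omega=dt\wedge ds+d(y\kappa').$$
Since $d\kappa'$ is basic, $\omega^2=2\,dt\wedge ds\wedge dy\wedge\kappa'$. This is positive off the core torus.

After adding an exact form we may assume that $\eta=c\,ds\wedge\kappa$ on $S^1\times B$, where $c=c_j\neq0$. Choose a closed basic 2-form $\tau$ on $B$, supported where $\kappa'=\kappa$, such that $c\,ds\wedge\kappa\wedge\tau$ is non-negative, and positive along the core. A bump area form on the transverse disc, with a suitable sign, will do. Where $\kappa'=\kappa$ we have $\omega\wedge\eta=\omega\wedge\tau=0$, so
$$(\omega+\varepsilon\eta+\varepsilon\tau)^2=\omega^2+2\varepsilon^2c\,ds\wedge\kappa\wedge\tau>0 .$$

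On the rest of $X^\circ$ the form $\omega$ is non-degenerate. By compactness,
$$\omega_\varepsilon=\omega+\varepsilon\eta+\varepsilon\sum\tau_j$$
is symplectic on $X^\circ$ for small $\varepsilon$. Fix such an $\varepsilon$, small enough that (a) also holds for $\omega_\varepsilon$.

**3.6. The change of framing.** For each torus of multiplicity zero, choose a map $u_j\colon\Sigma\to\mathbb R/\mathbb Z$ which is zero outside $N''_j$. On $N_j''$ let it be a non-decreasing function of $\ell$ going once around the circle, with $u_j'>0$ on $N_j'$. For integers $k_j$, the function
$$\varphi'=\varphi+\sum k_ju_j$$
defines another framing of $\Sigma$. By (b) and (3), on $N_j''\times S^1$ we have
$$d\varphi'\wedge\omega_\varepsilon=d\varphi\wedge\omega_\varepsilon+\varepsilon c_jk_ju_j'\;d\ell\wedge ds\wedge d\varphi .$$
The first term is positive outside $N_j'\times S^1$, by (a). If $c_jk_j>0$, the second term is non-negative, and for large $|k_j|$ it dominates the first on $N_j'\times S^1$.

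Thus $d\varphi'\wedge\omega_\varepsilon>0$ on all of $\partial X^\circ$. In other words, $\omega_\varepsilon$ is positive on every level surface of $\varphi'$, and Lemma 2.1.1 applies.

Near the exceptional spheres of the preliminary blow-up, we have only perturbed the standard form slightly, and the framing is unchanged. So the resulting relative structure is the blow-up of a relative structure on the original pair. This proves Theorem 3.2.1. ∎

## §4. Proof of Theorem 1.3.1

**4.1. Asymptotically holomorphic sections.** Let $L\to Y$ be a Hermitian line bundle with curvature $-2\pi i\omega$, and fix a compatible almost complex structure. Measure sections of $L^k$ in the metric multiplied by $k$. A sequence of sections $\psi_k$ is *asymptotically holomorphic* if $\psi_k$, $\nabla\psi_k$ and $\nabla\nabla\psi_k$ are uniformly bounded, while $\bar\partial\psi_k$ and $\nabla\bar\partial\psi_k$ are $O(k^{-1/2})$.

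We use the following result of Auroux [A, Theorem 2], together with the Lefschetz theorem of [D], [A].

*Given such a sequence and $\epsilon>0$, for all large $k$ there is a section of $L^k$ which is $\epsilon$-close to $\psi_k$ in the $C^1$ norm and whose zero set is a connected symplectic surface dual to $k[\omega]$.*

**4.2. A tethered surface.** Perturb $\omega$ away from the tori and rescale it, so that its class in $H^2(Y,\bigcup\Lambda_j;\mathbb R)$ becomes integral. We can then choose $L$ to be trivial in each chart (2), with connection form $-2\pi i(t\,ds+y\,dx)$. Take the almost complex structure to have holomorphic coordinates $t+is$ and $y+ix$ in the charts.

Let $k=r^2$ with $r$ a large integer, and multiply all four coordinates by $r$. Now $s$ and $x$ have period $r$, and $e^{-\pi(t^2+y^2)}$ is a holomorphic section of $L^k$. Put
$$f=\bigl(\cosh2\pi(t+is)-\cosh2\pi\bigr)\bigl(\cosh2\pi(y+ix)-\cosh2\pi\bigr).$$
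The zero set of $f$ is the nodal curve
$$M=\{t=\pm1,\ s\in\mathbb Z\}\cup\{y=\pm1,\ x\in\mathbb Z\}.$$
For small $b>0$, the equation $f=b$ defines over the square $Q=[-2,2]^2$ a smooth curve. It resolves the nodes of $M$ and is $C^1$-close to $M$ elsewhere. These statements are uniform in $r$, since $f$ has period 1 in $s$ and $x$.

Let $\psi_k$ be $e^{-\pi(t^2+y^2)}(f-b)$ in each chart, cut off by a function independent of $k$ in the original coordinates, and zero elsewhere. Gaussian decay makes this sequence asymptotically holomorphic. Apply 4.1, taking $\epsilon$ small after $b$ has been fixed. We obtain a connected symplectic surface $\Sigma_0$ which is $C^1$-close to $\{f=b\}$ over $Q$.

Over a neighborhood of $P=[-\frac12,\frac12]\times[-\frac12,\frac32]$, the surface $\Sigma_0$ consists of $r$ graphs which are $C^1$-close to the annuli $\{y=1,\ x\in\mathbb Z\}$. Cutting off the graphing functions makes $\Sigma_0$ equal to these annuli over $P$, and keeps it symplectic. So $\Sigma_0$ is tethered. Its square is positive, and its genus tends to infinity with $k$ by the adjunction formula.

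**4.3. The homological condition.** Let $\Sigma$ be the surface of 3.1, and fix one chart. For $i=0,1$ consider the square
$$Q_i=\{s=0,\ x=i,\ |t|\le1,\ |y|\le1\}.$$
Its boundary lies on $M$, and a small deformation moves it to a loop $\gamma_i\subset\Sigma_0$.

Suppose that $p\neq0$. Let $H$ be the annulus in $\{s=0,\ y=0\}$ which runs from $\partial R$ to $t=1$. Its outer boundary lies on $M$. Take $p$ copies of $Q_0\smallsetminus\operatorname{Int}R$, $q$ copies of $H$, and a meridian disc of the surgery, suitably oriented. After a small deformation they form a 2-chain with boundary on $\Sigma$. Its intersection with $\Lambda'$ is $\pm p$, so $\Lambda'$ is non-zero in $H_2(X\smallsetminus\Sigma;\mathbb R)$.

Suppose that $p=0$. The half twist splices $\gamma_0$ with the loop $\{s=0\}\times\partial R\subset T$. The result is a loop $\gamma\subset\Sigma$ which crosses the core circle of $N$ once. The loop $\gamma_1$ is unchanged and misses that circle.

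Up to a small homotopy in $X$, both loops lie in the slice $\{s=0\}$ over $Q$. After the surgery this slice is a solid torus whose first homology is generated by $\gamma_1$. So $\gamma-n\gamma_1$ is null-homologous in $X$ for some integer $n$, and Lemma 3.2.2 applies.

Theorem 3.2.1 now shows that $\Sigma$ is taut. ∎

## §5. Raising the genus in a fixed homology class

Throughout this section, positive transverse intersections of symplectic surfaces are resolved symplectically.

**5.1. Undoing a knot surgery.** Let $X$ be symplectic with $b_1(X)=0$, and let $T\subset X$ be a symplectic torus of square zero. Let $F$ be a symplectic surface meeting $T$ transversally and positively in $\delta>0$ points. Assume that $([F]+[T])^2\ge0$.

**5.1.1. Proposition.** *For every $h\ge0$, the class $[F]+[T]$ is represented by a taut surface of genus $g(F)+\delta+\delta h$, provided that this number exceeds 1. The surface agrees with $F$ outside a neighborhood of $T$.*

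*Proof.* Let $K$ be the connected sum of $h$ trefoils, and let $t\colon V\to S^1$ be the fibration of its exterior. Perform the Fintushel–Stern knot surgery [FS2]
$$Y=(X\smallsetminus\nu T)\cup(S^1\times V).$$
This manifold is symplectic. On $S^1\times V$ the form is, up to scale, $dt\wedge ds+\Omega$, where $\Omega$ is a closed 2-form on $V$ positive on the fibers.

After an isotopy, $F$ meets $\nu T$ in normal discs [G]. Replacing them by fibers of $V$ gives a symplectic surface $F_K\subset Y$ of genus $g(F)+\delta h$.

In the $j$-th trefoil summand of the fiber, let $\xi_j$ be the core of one of the two Hopf bands. Place the curves $\xi_j$ at distinct levels $t_j$ which are not used by $F_K$. The tori $\Lambda_j=S^1\times\xi_j$ are Lagrangian and disjoint from $F_K$. Area coordinates $(y,x)$ near $\xi_j$ in the fiber give a chart (2).

Choose a section $\lambda$ of $V\to S^1$ which, near each level $t_j$, is the constant point $(y,x)=(2a,0)$. The torus $S^1\times\lambda$ is symplectic and meets $F_K$ positively in $\delta$ points. Resolve these points to get $\Sigma_0$. This surface is tethered to the $\Lambda_j$ and has genus $g(F)+\delta+\delta h$.

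Now perform the multiplicity zero surgeries which kill the $\xi_j$. On $V$ they are Dehn surgeries with the fiber framing. The $\xi_j$ form an unlink in $S^3$ and their fiber framings are $\pm1$, so the ambient manifold remains $S^3$. The fiber compresses along the $\xi_j$ to a disc. Hence $K$ becomes the unknot, with the same meridian and longitude, and the surgeries give back $X$.

Let $\Sigma\subset X$ be the surface of 3.1. We have $[F_K]=[F]$, because their difference is carried by solid tori $\{s=\text{const}\}$. A fiber of $V$ at a generic level survives the surgeries and represents the relative class of a normal disc to $T$. It meets $S^1\times\lambda$ once and misses the core tori. Hence $[\Sigma]=[F]+[T]$.

Finally, a loop $\{s\}\times\lambda$, rerouted along the core tori, lies on $\Sigma$ and crosses the core circle of each $N_j$ once. Since $b_1(X)=0$, Lemma 3.2.2 and Theorem 3.2.1 apply. ∎

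**5.2. Proof of Theorem 1.4.1.** We saw in 1.2 that (2) implies (1).

Assume (1). All first Chern classes of $\mathrm{Spin}^{\mathbb C}$ structures on K3 are even, so equation (1) of 1.2 shows that $2\delta$ divides $2g-2-A^2$. This number is non-negative by the adjunction inequality, which gives (3).

Assume (3). Take an elliptic K3 surface with a section $\sigma$ and a regular fiber $T$. Diffeomorphisms act transitively on the primitive classes of a given square [Bo], [W1]. We may therefore assume that $A=\delta(\sigma+kT)$, where $k\ge1$, and $k\ge2$ if $\delta>1$.

We construct a symplectic surface $F$ in the class $A-T$. Start with $\sigma$ and $k-1$ fibers other than $T$. If $\delta>1$, add $\delta-1$ surfaces in the class $\sigma+kT$, obtained as follows.

The fiberwise exponential identifies a neighborhood of $\sigma$ with a neighborhood of the zero section in $\mathcal O(-2)$. Take small generic meromorphic sections of $\mathcal O(-2)$, each with $k$ simple poles. Each graph leaves the neighborhood $C^1$-close to $k$ fibers, and a cut-off joins it to these fibers. All the intersections occur where the surfaces are holomorphic, so they are positive.

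Resolving the intersections gives $F$, which meets $T$ positively in $\delta$ points. By the adjunction formula, $g(F)+\delta=1+\frac12A^2$. Proposition 5.1.1 now gives (2).

If $\delta=1$, a nodal fiber is an immersed sphere meeting $\Sigma$ once. So the meridian of $\Sigma$ is null-homotopic, and the complement is simply connected. ∎

**5.3. Proof of Theorem 1.4.2.** Write $m=2n-1$, and regard the elliptic surface $E(n)$ as the symplectic fiber sum of $E(n-1)$ and $E(1)$. Its neck is the product of the fiber, with coordinates $(s,t)$, and an annulus, with coordinates $(y,x)$. The section $\sigma$, of square $-n$, passes through the neck at one value of $(s,t)$.

Let $\Lambda_0=\{t=t_0,\ y=0\}$, with $t_0$ chosen so that this Lagrangian torus misses $\sigma$. Consider the multiplicity zero surgery on $\Lambda_0$ which kills the $x$-circle. It turns the thickened torus with coordinates $(t,x,y)$ into the connected sum of two solid tori, both having the $x$-circle as meridian.

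The result is therefore the sum of $E(n-1)$ and $E(1)$ along circles. These circles are null-homotopic, so we obtain the connected sum of $E(n-1)$, $E(1)$ and an $S^2$-bundle over $S^2$. By the Mandelbaum–Moishezon theorem, $E(n-1)\#\mathbb{CP}^2$ is a connected sum of copies of $\pm\mathbb{CP}^2$ (see [GS]). Hence our manifold is
$$X_0=m\mathbb{CP}^2\#(10n-1)\overline{\mathbb{CP}}{}^2 .$$

Choose $k\ge2$ and $e\in\{0,1,2\}$ with $2k-n-e=A^2$. The hypothesis on $g$ gives $h=g-k\ge0$. Let $F$ be the resolved union of $\sigma$, the fiber over $(y,x)=(2a,0)$, and $k-2$ fibers outside the neck. Apply the construction of 5.1 to $F$ and one more fiber $T$ outside the neck.

We get a symplectic manifold $Y$ and a surface $\Sigma_0$ of genus $k+h=g$ and square $2k-n$. This surface is tethered to $\Lambda_0,\Lambda_1,\dots,\Lambda_h$. Blow up $Y$ at $l-(10n-1)\ge2$ points outside the charts, exactly $e$ of them on $\Sigma_0$.

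The surgeries on $\Lambda_1,\dots,\Lambda_h$ undo the knot surgery, and the surgery on $\Lambda_0$ then gives a blow-up of $X_0$, namely $X$. The surface $\Sigma\subset X$ has genus $g$ and square $A^2$. Lemma 3.2.2 applies to $\Lambda_j$ for $j>0$ as before. It applies to $\Lambda_0$ using a rerouted $t$-circle on the fiber in the neck. So $\Sigma$ is taut.

A nodal fiber meets $\Sigma$ once, so the complement of $\Sigma$ is simply connected. A regular fiber has square zero and meets $\Sigma$ once, so $[\Sigma]$ is primitive and non-characteristic. By Wall's theorems [W1], [W2], the diffeomorphisms of $X$ act transitively on such classes of a given square. We can thus move $\Sigma$ to the class $A$. ∎

**5.4. Proof of Corollary 1.5.1.** Start with the taut surface with simply connected complement. Perform rim surgery along a non-separating curve, using the torus knots $T(2,2r+1)$. This preserves the genus, the homology class and the simple connectivity of the complement [FS1].

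Rim surgery multiplies the relative SW invariant by the Alexander polynomial, evaluated on a class of infinite order ([FS1], [F, Theorem 1.6.1]). So the invariant remains non-zero, and the number of lattice points in the convex hull of its support tends to infinity with $r$. This gives infinitely many diffeomorphism types of pairs. We check the three properties for each of them.

**(1)** The class $A$ has a representative of minimal genus with simply connected complement. In K3 it is the symplectic surface with $h=0$.

In Theorem 1.4.2, split off from $X$ an $S^2$-bundle over $S^2$ having a section of square $A^2$. This section is a sphere with a dual sphere of square zero, and Wall's theorems move it to the class $A$.

Adding trivial handles keeps the complement simply connected. Homologous surfaces of equal genus with simply connected complements are topologically isotopic [By], [Su].

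**(3)** Suppose that a surface $\Sigma'$ of genus $g'$ in the class $A$ meets $\Sigma$ in $A^2+2v$ points, $v$ of them negative. Blow up $A^2$ of the positive points. Remove the remaining $v$ pairs by tubing $\Sigma'$ along disjoint arcs in $\Sigma$. We obtain a surface $\Sigma''$ of genus $g'+v$ which lies in the exterior of $\Sigma$ and is homologous to $\Sigma$ in $\hat X$.

In $\hat X\#_\Sigma W$ the surface $\Sigma''$ has square zero. A basic structure coming from a relative one agrees on the exterior with a structure on $\hat X$ satisfying equation (1) of 1.2. Its first Chern class therefore takes the value $2-2g$ on $\Sigma''$. The adjunction inequality, applied after adding a handle if $\Sigma''$ is a sphere, gives $g'+v\ge g$.

**(2)** If $\Sigma$ were obtained from $\Sigma'$ by attaching a tube, a push-off of $\Sigma'$ would meet $\Sigma$ in exactly $A^2$ points. This contradicts (3). ∎

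## §6. On the normalization property

The fiber of a relatively minimal Lefschetz pencil has only one basic relative structure [F, Theorem 1.4.1(4)]. It was asked in [F, 1.6] whether the same holds for every relatively minimal symplectic pair with $[\Sigma]$ primitive. It does not.

In $E(2)$, take the symplectic surface $\Sigma$ in the class $\sigma+2T$, of genus 2 and square 2, disjoint from the Lagrangian torus $\Lambda_0$ of 5.3. This torus is homologically essential, so a small perturbation of the form makes it symplectic [G].

Knot surgery on $\Lambda_0$ with the trefoil gives a symplectic homotopy K3 surface, which is minimal. Its basic classes are $0$ and $\pm2[\Lambda_0]$ [FS2]. The surface $\Sigma$ remains symplectic, and it is primitive because it meets a fiber once. All three basic classes vanish on $\Sigma$, and $\chi(\Sigma)+\Sigma^2=0$. By the splitting formula, there are at least three basic relative structures.
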